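# Replacement without descent: a short proof that images in locally small types are small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rijke proved that, if a univalent universe is closed under graph quotients, then every map from a small type to a locally small type has a small image. We give a short proof directly from the induction principle of graph quotients. It uses no joins, no descent or flattening lemma, no commutation of colimits with fibres, and no univalence. Its only coherence condition is settled by one use of naturality.

## 1. The theorem and its history

We work in Martin-Löf type theory with function extensionality for all types. Let $\mathcal U$ be a universe that contains $\mathbf 1$ and $\mathbb N$ and is closed under the usual type formers and under graph quotients (recalled in §2). This is the setting of [1], except that $\mathcal U$ need not be univalent. Propositional truncation is not assumed.

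Types in $\mathcal U$ are *small*. A type $X$ is *locally small* if it comes with a family $E:X\to X\to\mathcal U$ and equivalences
$$\alpha:E(x,y)\simeq(x=y).$$
A map $g:B\to X$ is an *embedding* if every fibre $\mathrm{fib}_g(x):\equiv\sum_{b:B}(gb=x)$ is a proposition. For $h:C\to X$, put
$$\mathrm{Hom}_X(h,g):\equiv\sum_{k:C\to B}(h\sim g\circ k).$$

**Theorem.** *Let $A:\mathcal U$, let $X$ be locally small, and let $f:A\to X$. One can construct a type $I:\mathcal U$, a surjection $q:A\to I$ and an embedding $i:I\to X$ with $f\sim i\circ q$. Moreover, for every embedding $g:B\to X$, with $B$ of any size, restriction along $q$ is an equivalence*
$$\mathrm{Hom}_X(i,g)\to\mathrm{Hom}_X(f,g).$$

### Previous proofs

For univalent $\mathcal U$, this is the main theorem of Rijke [1, §4]; see also [2, Theorem 4.2.17]. It is known as type-theoretic replacement. I know of two routes to it from these hypotheses.

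*The join route.* Rijke takes the colimit of the join powers of $f$. He uses descent to identify the fibres of each join power with join powers of the fibres of $f$. He then uses the flattening lemma to identify the fibre of the colimit with the colimit of the fibres. Over a point $fa$, this last colimit is contractible because its transition maps are constant.

*The kernel-pair route.* Van Doorn [3] constructed the propositional truncation by repeatedly connecting all pairs of points. Kraus [4] showed that any sequential colimit of weakly constant maps is a proposition. Boulier [5] gave a sliced version of van Doorn's result: the image of a map is the colimit of its "iterated kernel pair". Using $E$ in place of equality makes that colimit small. To reduce its correctness to van Doorn's theorem, one again identifies the fibres of every stage and of the colimit.

There are also direct constructions in stronger settings. The Cubical Agda library builds the image by higher induction-recursion [6], and Cavallo and Coquand [7] interpret replacement directly in cubical models. Those constructions do not derive it from graph quotients.

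### What is new

We use Boulier's construction, together with Rijke's device of replacing equality by $E$. The new part is the proof that the construction works. Both routes above have four steps:

1. Identify the fibres of each finite stage, by descent or flattening.
2. Check that these identifications commute with the transition maps, so that they induce an equivalence of colimits.
3. Identify the fibre of the colimit with the colimit of the fibres.
4. Contract a sequential colimit of constant maps.

We show that **steps 1–3 can be omitted**. The Lemma of §3 carries out step 4 for the total space of an arbitrary family over a colimit, and the family adds no work to the proof. In particular, we never compute transport in that family. The Lemma applies directly to a fibre of $i$, and its hypothesis is supplied by a single path constructor.

## 2. Conventions

We follow the HoTT book [8]. Paths are concatenated in diagrammatic order, $p_*$ denotes transport, and $\equiv$ is judgmental equality. Besides path induction, the groupoid laws and function extensionality, we use only these elementary facts.

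- **(F1)** Being contractible is a proposition, and a product of propositions is a proposition. A map between propositions is an equivalence if there is a map back [8, 3.11.4, 3.6.2, 3.3.3].
- **(F2)** $\Pi$ distributes over $\Sigma$ [8, 2.15.7].
- **(F3)** Elements $(b,r)$ and $(b',r')$ of $\mathrm{fib}_g(x)$ are equal if there is a path $t:b=b'$ with $\mathrm{ap}_g(t)\cdot r'=r$ [8, 4.2.5].

**Graph quotients.** Given $V:\mathcal U$ and $G:V\to V\to\mathcal U$, the graph quotient $V/G:\mathcal U$ is the higher inductive type with constructors
$$[-]:V\to V/G,\qquad \mathrm{edge}:G(v,w)\to([v]=[w]).$$
To define a section of a family $P$ over $V/G$, one gives elements $s(v):P[v]$ and, for each $e:G(v,w)$, a path $\mathrm{edge}(e)_*s(v)=s(w)$. These paths exist automatically when $P$ is a family of propositions. As in [1], $P$ may be of any size. As in [8], the computation rule is judgmental on points and propositional on edges.

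**Sequential colimits.** Given small types $A_n$ and maps $j_n:A_n\to A_{n+1}$, their colimit $I$ is the graph quotient with
$$V:\equiv\sum_{n:\mathbb N}A_n,\qquad G\big(v,(n,b)\big):\equiv\big(v=(n+1,j_nb)\big).$$
Put
$$\iota_nb:\equiv[(n,b)],\qquad \ell_{n,b}:\equiv\mathrm{edge}(\mathrm{refl})\;:\;\iota_{n+1}(j_nb)=\iota_nb.$$
By path induction, only the edges $\ell_{n,b}$ need to be considered when eliminating out of $I$. So a family $P$ over $I$ has a section once we give
$$s_n(b):P(\iota_nb)\qquad\text{and paths}\qquad(\ell_{n,b})_*\,s_{n+1}(j_nb)=s_n(b).\tag{Ind}$$

## 3. Contracting a total space over a colimit

**Lemma.** *Let $I$ be the colimit of a sequence $(A_n,j_n)$, and let $R$ be any type family over $I$. Put*
$$F:\equiv\sum_{u:I}R(u),\qquad F_n:\equiv\sum_{b:A_n}R(\iota_nb).$$
*Suppose we are given points $(a_n,r_n):F_n$ and paths*
$$k_n(b,r):(j_nb,r)=(a_{n+1},r_{n+1})\quad\text{in }F_{n+1},$$
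*for all $n:\mathbb N$, $b:A_n$ and $r:R(\iota_{n+1}(j_nb))$. Then $F$ is contractible.*

The idea is that a null-homotopy on stage $n+1$, restricted to stage $n$, is determined by its value at one point. That value can be prescribed by appending a path.

*Proof.* Define $e_n:F_n\to F$ by $e_n(b,r):\equiv(\iota_nb,r)$, and let $d_n:\equiv e_n(a_n,r_n)$. For $d:F$ and $u:I$, put
$$Q_d(u):\equiv\prod_{r:R(u)}\big((u,r)=d\big).$$
It suffices to construct a section of $Q_{d_0}$.

For $h:Q_d(u)$ and $\gamma:d=d'$, let $h\triangleright\gamma:Q_{d'}(u)$ be $\lambda r.\,h(r)\cdot\gamma$. For any path $\ell:u=v$ in $I$ we have
$$\ell_*(h\triangleright\gamma)=(\ell_*h)\triangleright\gamma,\tag{1}$$
since both sides are $h\triangleright\gamma$ when $\ell$ is $\mathrm{refl}$.

Define
$$\begin{aligned}
h_n(b)&:\equiv\lambda r.\,\mathrm{ap}_{e_{n+1}}\big(k_n(b,r)\big)&&:\;Q_{d_{n+1}}\big(\iota_{n+1}(j_nb)\big),\\
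w_n(b)&:\equiv(\ell_{n,b})_*\,h_n(b)&&:\;Q_{d_{n+1}}(\iota_nb).
\end{aligned}$$
In particular, $w_n(a_n)(r_n)$ is a path $d_n=d_{n+1}$. So we can define paths $\gamma_n:d_n=d_0$, and then elements $s_n(b):Q_{d_0}(\iota_nb)$, by
$$\gamma_0:\equiv\mathrm{refl},\qquad\gamma_{n+1}:\equiv w_n(a_n)(r_n)^{-1}\cdot\gamma_n,\qquad s_n(b):\equiv w_n(b)\triangleright\gamma_{n+1}.$$
By cancellation,
$$s_n(a_n)(r_n)=\gamma_n\qquad\text{for every }n.\tag{2}$$

It remains to give the paths required by (Ind). In uncurried form, $s_{n+1}$ is a homotopy $\sigma:\prod_{z:F_{n+1}}(e_{n+1}z=d_0)$. By path induction, every $k:z=z'$ satisfies $\sigma(z)=\mathrm{ap}_{e_{n+1}}(k)\cdot\sigma(z')$. Taking $k$ to be $k_n(b,r)$ and using (2) at $n+1$, we get
$$s_{n+1}(j_nb)(r)=h_n(b)(r)\cdot\gamma_{n+1}.$$
By function extensionality, $s_{n+1}(j_nb)=h_n(b)\triangleright\gamma_{n+1}$. Hence, by (1),
$$(\ell_{n,b})_*\,s_{n+1}(j_nb)=w_n(b)\triangleright\gamma_{n+1}\equiv s_n(b).\qquad\blacksquare$$

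## 4. Proof of the Theorem

**Construction.** We define small types $A_n$ and maps $f_n:A_n\to X$ by recursion, starting from $(A_0,f_0):\equiv(A,f)$. Let $A_{n+1}$ be the graph quotient of $A_n$ by the relation $E(f_nb,f_nb')$, and let $j_n:A_n\to A_{n+1}$ be its point constructor. Define $f_{n+1}$ by
$$f_{n+1}(j_nb):\equiv f_nb,\qquad\mathrm{ap}_{f_{n+1}}(\mathrm{edge}(e))=\alpha(e).$$
Thus every path $p:f_nb=f_nb'$ has a lift at the next stage:
$$\tilde p:\equiv\mathrm{edge}(\alpha^{-1}p)\;:\;j_nb=j_nb',\qquad\mathrm{ap}_{f_{n+1}}(\tilde p)=p.\tag{3}$$

Let $I:\mathcal U$ be the colimit of $(A_n,j_n)$. Since $f_{n+1}(j_nb)\equiv f_nb$, the maps $f_n$ induce $i:I\to X$ with $i(\iota_nb)\equiv f_nb$. Put $q:\equiv\iota_0$. Then $i(qa)\equiv fa$.

**Step 1: if $P$ is a family of propositions over $I$ and $P(qa)$ holds for all $a:A$, then $P(u)$ holds for all $u:I$.**

A family of propositions over a graph quotient need only be checked on the point constructor. So it suffices to prove $\prod_{b:A_n}P(\iota_nb)$, which we do by induction on $n$. The case $n=0$ is the hypothesis. For $n+1$, it again suffices to treat points of the form $j_nb$. For these, transport the induction hypothesis along $\ell_{n,b}^{-1}$.

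**Step 2: $i$ is an embedding.**

Fix $a:A$. We apply the Lemma to $R(u):\equiv(iu=fa)$, for which, by definition,
$$F\equiv\mathrm{fib}_i(fa),\qquad F_n\equiv\mathrm{fib}_{f_n}(fa).$$
Define $a_n:A_n$ and $r_n:f_na_n=fa$ by
$$a_0:\equiv a,\quad r_0:\equiv\mathrm{refl},\qquad a_{n+1}:\equiv j_na_n,\quad r_{n+1}:\equiv r_n.$$
Given $b:A_n$ and $r:f_nb=fa$, let $p:\equiv r\cdot r_n^{-1}$. By (3), the path $\tilde p:j_nb=a_{n+1}$ satisfies $\mathrm{ap}_{f_{n+1}}(\tilde p)\cdot r_{n+1}=r$. By (F3), it gives the required path $k_n(b,r):(j_nb,r)=(a_{n+1},r_{n+1})$.

So $\mathrm{fib}_i(i(qa))$ is contractible for every $a:A$. By Step 1 and (F1), $\mathrm{fib}_i(iu)$ is contractible for every $u:I$. Now if $(u,t):\mathrm{fib}_i(x)$, then transport along $t:iu=x$ shows that $\mathrm{fib}_i(x)$ is contractible. Hence any two elements of $\mathrm{fib}_i(x)$ are equal.

**Step 3: the universal property.**

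Let $g:B\to X$ be an embedding. For any $h:C\to X$, (F2) and inversion of paths give
$$\mathrm{Hom}_X(h,g)\simeq\prod_{c:C}\mathrm{fib}_g(hc),$$
which is a proposition. Step 1, applied to $P(u):\equiv\mathrm{fib}_g(iu)$, therefore gives a map $\mathrm{Hom}_X(f,g)\to\mathrm{Hom}_X(i,g)$. By (F1), restriction along $q$ is an equivalence.

**Step 4: $q$ is surjective.**

Surjectivity means $\prod_{u:I}\|\mathrm{fib}_q(u)\|$, so we first need truncations of small types. For $T:\mathcal U$, apply the construction to the map $T\to\mathbf 1$, and call the resulting small type $\|T\|$. It receives a map from $T$. By Step 2 it embeds in $\mathbf 1$, so it is a proposition. By Step 1, every map from $T$ to a proposition extends to $\|T\|$. So $\|T\|$ is the propositional truncation of $T$.

Finally, apply Step 1 to $P(u):\equiv\|\mathrm{fib}_q(u)\|$. This holds at $qa$ because $(a,\mathrm{refl}):\mathrm{fib}_q(qa)$. $\blacksquare$

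## 5. Remarks

**Relation to van Doorn's argument.** For $R(u):\equiv\mathbf 1$, the Lemma is the known fact that a colimit of constant maps is contractible [3, 4], and the paths $w_n$ are essentially those of [3]. Van Doorn fixes the paths between the stages in advance and then proves two lemmas to fill the resulting squares. We instead solve equation (2) for the paths $\gamma_n$. After that, the only property of transport we need is (1), which holds for every family $R$. This is why no flattening lemma is needed.

**The Lemma also applies to joins.** Take $A_0:\equiv A$, let $A_{n+1}$ be Rijke's join of $A$ and $A_n$ over $X$, and let $j_n:\equiv\mathrm{inr}$. In the fibres over $fa$, choose the point $(a,\mathrm{refl})$ at stage $0$ and $(\mathrm{inl}\,a,\mathrm{refl})$ at later stages. The gluing paths of the join lift each $r:f_nb=fa$ to a path $\mathrm{inr}\,b=\mathrm{inl}\,a$, which gives $k_n(b,r)$ by (F3). So the colimit of the join powers has contractible fibre over $fa$. This is the assertion for which the construction of the image in [1] uses descent and flattening.

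**Hypotheses.** The proof uses only a section of $\alpha$, so it suffices that each identity type of $X$ is given as a retract of a small type. It never uses univalence. That alone is not unexpected, since stability of colimits under pullback follows from dependent products (see [9, §2]). The simplification is that this stability is never invoked.
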